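\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}


\title[Integrality of canonical differential equations]{Integrality of canonical differential equations for deformed Calabi--Yau operators}
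\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the power series which bring an $\eps$-deformed Calabi--Yau operator into canonical, that is, $\eps$-factorized form. Duhr, Maggio, Nega, Sauer, Tancredi and Wagner conjectured that these series have integral coefficients. We prove this for hypergeometric operators of every order, with no exceptional primes, and up to a rescaling of the variable for all operators coming from toric $\Gamma$-series. We also show that the banana Feynman integrals, with any number of loops and arbitrary masses, satisfy a canonical differential equation whose entries are logarithmic derivatives of infinite products with integral exponents.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Power series built from the solutions of a Picard--Fuchs equation often have integral coefficients, although nothing in their definition suggests it. The standard example is the canonical coordinate
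\[
q=z+770z^2+1014275z^3+\dots
\]
of the mirror quintic, whose integrality was deduced from Dwork's congruences by Lian and Yau \cite{lianyau}. Krattenthaler and Rivoal \cite{kr} extended this to hypergeometric Calabi--Yau operators of any order, see also \cite{drr}. Yukawa couplings and instanton numbers were treated by $p$-adic methods, away from finitely many primes, in \cite{bv, ksv}.

A new supply of such series comes from Feynman integrals. These depend on a dimensional regulator $\eps$, and following Henn \cite{henn} one looks for a basis in which $\eps$ factors out of their differential equation. If the underlying geometry is Calabi--Yau, the change of basis involves iterated integrals of periods, known as $\eps$-functions. P\"ogel, Wang and Weinzierl \cite{pww3, pww4} observed that for the equal-mass banana integrals with three and four loops these functions have integral $q$-expansions, up to rational factors. The same was seen for unequal masses in \cite{duhrmaggio}. Duhr, Maggio, Nega, Sauer, Tancredi and Wagner \cite{dmnstw} found this property in every example they computed, and conjectured it for all of their deformed Calabi--Yau operators.

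When the operator has a modular parametrization, the conjecture predicts that certain meromorphic modular forms are \emph{magnetic}, which means that their $n$-th Fourier coefficient is divisible by a power of $n$. Results of this kind were obtained with theta lifts by Li and Neururer \cite{lineururer} and by Pa\c{s}ol and Zudilin \cite{pasolzudilin}. Three forms of level two, which B\"onisch, Duhr and Maggio \cite{bdm} extracted from a deformed hypergeometric operator of order three, were recently shown to be magnetic by Shvets \cite{shvets}. From order four on there is usually no modular parametrization, and we are not aware of any non-modular case in which the conjecture was known.

Here we prove the conjecture, in every order, for hypergeometric operators, for the banana integrals, and for all operators of toric origin. We first fix the terminology.

Let $\theta=z\frac{d}{dz}$. By a \emph{deformed operator} of order $r\geq 2$ we mean an operator
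\begin{align}\label{eq operator}
\cL=\sum_{i+j\leq r}p_{i,j}(z)\,\eps^j\theta^i,\qquad p_{i,j}\in\C[[z]],
\end{align}
whose indicial polynomial $\chi(\rho,\eps)=\sum p_{i,j}(0)\eps^j\rho^i$ is homogeneous of degree $r$ with $\chi(\rho,0)=\rho^r$. For $\eps=0$ it has solutions $\varpi_0\in 1+z\C[[z]]$ and $\varpi_1\in\varpi_0\log z+z\C[[z]]$, and its \emph{canonical coordinate} is $q=\exp(\varpi_1/\varpi_0)$. The \emph{degree} of an operator will always be its total degree in the derivations and $\eps$.

A \emph{canonical basis} for $\cL$ consists of operators $\cD_0,\dots,\cD_{r-1}$ with coefficients in $\C[[z]]$, where $\cD_i$ has degree $i$ and $\cD_i\equiv\theta^i \pmod z$, such that
\begin{align}\label{eq canonical}
\theta\,\cD_i\equiv\sum_{j\leq i+1}\eps^{i+1-j}A_{i,j}(z)\,\cD_j \pmod{\cL}
\end{align}
for an $r\times r$ matrix $A$ over $\C[[z]]$ with $A_{i,j}=0$ for $j>i+1$. Thus for every solution $f$ of $\cL$ the vector $J=(\eps^{-i}\cD_if)_i$ satisfies
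\[
\theta J=\eps A(z)J .
\]
Up to normalization this is the ansatz of \cite{pwwall}, which is shown in \cite{dmnstw} to be equivalent to the method of \cite{gntw}. We will see in Lemma~\ref{lemma canonical} that there is exactly one canonical basis. We refer to the coefficients of the $\cD_i$ and the entries of $A$ as the \emph{canonical data} of $\cL$. For instance, $\cD_0=1/\varpi_0$ and $A_{0,1}=\theta\log q$. In the coordinate $q$ the connection matrix is $A/A_{0,1}$. It has the Yukawa couplings above the diagonal, and the $\eps$-functions on and below it.

For a rational number $a$ with denominator $M$ we put
\[
\kappa(a):=M\prod_{p\mid M}p^{\frac{1}{p-1}},
\]
and we write $\Zb$ for the ring of all algebraic integers.

\begin{theorem}\label{theorem hypergeometric}
Let $a_1,\dots,a_r\in\Q$, let $\alpha_i,\beta_i\in\Z$, and put $C=\kappa(a_1)\cdots\kappa(a_r)$. Then the canonical data of
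\[
\cL=\prod_{i=1}^r(\theta+\beta_i\eps)-Cz\prod_{i=1}^r(\theta+a_i+\alpha_i\eps)
\]
lie in $\Zb[[z]]$. If $C$ is an integer, then they lie in $\Z[[z]]$.
\end{theorem}

We prove this in Section~\ref{section hypergeometric}. The Calabi--Yau case is the one where $0<a_i<1$ and $\prod_j(X-e^{2\pi ia_j})$ has rational coefficients. Then $C$ is an integer, for example $C=5^5$ for the quintic, and $q\in z+z^2\Z[[z]]$ by \cite{kr}. Hence all $\eps$-functions lie in $\Z[[q]]$, as conjectured.

\begin{example}\label{example magnetic}
Consider $\cL=\theta^2-Cz\left((\theta+a)(\theta+b)+c\eps+c'\eps^2\right)$. Variation of constants gives
\begin{align}\label{eq order two}
\frac{A_{0,0}}{A_{0,1}}=c\int_0^{Cz}(1-u)^{a+b-1}\,{}_2F_1(a,b;1;u)^2\,du .
\end{align}
For $c=b-a$ and $c'=-1$ this operator is covered by Theorem~\ref{theorem hypergeometric}. If $a=\frac1{12}$ and $b=\frac5{12}$, then $C=1728$, $z=1/j$ and $\varpi_0^4=E_4$, and \eqref{eq order two} becomes
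\[
576\int_0^q\frac{\Delta}{E_4^2}\,\frac{dq}{q}=576\left(q-252q^2+60084q^3-14091248q^4+\dots\right).
\]
Up to the factor $576$, the theorem thus recovers the fact that $\Delta/E_4^2$ is magnetic \cite{lineururer, pasolzudilin}.
\end{example}

We now turn to the banana integral with $n\geq 2$ propagators, that is, with $n-1$ loops. In $D=2-2\eps$ Euclidean dimensions it is given by
\[
B:=(p^2)^{1+(n-1)\eps}\int\delta(p-k_1-\dots-k_n)\prod_{i=1}^n\frac{d^Dk_i}{k_i^2+\mu_i^2}.
\]
We view it as a function of the variables $z_i=-\mu_i^2/p^2$ and expand it at $z=0$. Let $\theta_i=z_i\frac{\partial}{\partial z_i}$.

\begin{theorem}\label{theorem banana}
For every $n\geq 2$ the following holds.
\begin{enumerate}
\item For the proper subsets $S\subset\{1,\dots,n\}$ there are operators $\cD_S$ of degree $|S|$ in $\theta_1,\dots,\theta_n,\eps$, with coefficients in $\Z[[z_1,\dots,z_n]]$ and equal to $\prod_{i\in S}\theta_i$ at $z=0$, such that $J=(\eps^{-|S|}\cD_SB)_S$ satisfies
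\begin{align}\label{eq dlog}
dJ=\eps\Bigg(\sum_{i=1}^nC_i\,d\log z_i+\sum_{m\in\N_0^n\setminus\{0\}}E_m\,d\log(1-z^m)\Bigg)J
\end{align}
with constant matrices $C_i$ and $E_m$ over $\Z$.
\item For $z_1=\dots=z_n=z$ the integral $B$ is annihilated by a deformed operator of order $n$ whose canonical coordinate lies in $z+z^2\Z[[z]]$, and for which a non-zero integral multiple of $A/A_{0,1}$ has entries in $\Z[[q]]$.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{section banana}. Part (2) establishes the observation of \cite{pww3, pww4} at all loop orders. Part (1) says more than integrality. For example, if $\sum a(m)z^m$ is the coefficient of $d\log z_i$ in an entry of \eqref{eq dlog}, then the Gauss congruences
\[
a(p^sm)\equiv a(p^{s-1}m)\pmod{p^s}
\]
hold for all primes $p$ and all $s\geq1$.

Both theorems come from one result on the $\Gamma$-series of Gelfand, Kapranov and Zelevinsky \cite{gkz}. Roughly speaking, we call a deformed operator \emph{toric} if its solutions at $z=0$ arise from the $\Gamma$-series of a Calabi--Yau complete intersection in a toric manifold, by shifting the arguments of the gamma factors by multiples of $\eps$ and restricting to a monomial curve. Rational shifts in the numerator are also allowed, see Definition~\ref{definition toric}. Recall that a power series $f$ is \emph{$N$-integral} if $Nf(Nz)\in\Zb[[z]]$ for some $N\in\N$.

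\begin{theorem}\label{theorem toric}
The canonical data of every toric deformed operator are $N$-integral.
\end{theorem}

This is shown in Section~\ref{section toric}. The canonical coordinate of a Calabi--Yau operator is $N$-integral by definition, so for these operators the same holds for the $q$-expansions.

\begin{remark}
Some hypothesis on the deformation is necessary. Take $a=b=\frac12$, $C=16$ and $c=1$ in Example~\ref{example magnetic}. Then \eqref{eq order two} equals $16\int\varpi_0^2\,dz$ with $\varpi_0=\sum\binom{2m}{m}^2z^m$. The coefficient of $z^{p-1}$ in $\varpi_0^2$ is $1$ modulo $p$, so every odd prime occurs in a denominator. We expect Theorem~\ref{theorem toric} to hold for all deformations that arise from dimensional regularization, but we do not prove the conjecture for operators without a toric description.
\end{remark}

The proofs use neither modular forms nor $p$-adic estimates. As in \cite{gntw}, the canonical basis is read off from a triangular factorization $W=LU$ of a Wronskian matrix, which is a form of the Birkhoff factorization in quantum cohomology \cite{guest}. We replace all Pochhammer symbols by basic analogues with a parameter $t$. Then $W$ becomes integral, at the price of poles at the roots of unity. We show that these poles all belong to $U$. Hence the coefficients of $L$ are integral Laurent polynomials in $t$, and we can let $t$ tend to $1$.

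The behaviour of such series at roots of unity is familiar from quantum $K$-theory, see Givental and Tonita \cite{giventaltonita}, and a related cancellation of poles was found by Smirnov \cite{smirnov} and by Koroteev and Smirnov \cite{koroteevsmirnov}. The idea of extracting arithmetic information from basic analogues at roots of unity is also the basis of \cite{gorodetsky, guozudilin}. Our arguments do not depend on the results of these papers.

Section~\ref{section preliminaries} collects what we need about Wronskians, $\Gamma$-series and their basic analogues. Each of the three sections after it is devoted to one of the theorems above.

\section{Preliminaries}\label{section preliminaries}

\subsection{Triangular factorizations}

Let $\fB$ be a set with a degree function $b\mapsto|b|\in\N_0$ whose fibres are finite. We call a matrix $L$ indexed by $\fB$ \emph{lower} if $L_{b,b'}=0$ for $|b'|>|b|$. We call $U$ \emph{unipotent} if $(U-1)_{b,b'}=0$ for $|b'|\leq|b|$, and in this case $U^{(1)}$ denotes the part of $U$ with $|b'|=|b|+1$. In the next lemma $R$ is a commutative ring, and $R[[z]]$ is either the usual power series ring or the one introduced in Section~\ref{section gamma}.

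\begin{lemma}\label{lemma LU}
Every matrix $W\equiv1\pmod z$ over $R[[z]]$ factors uniquely as $W=LU$ with $L$ lower and $U$ unipotent. The matrices $L$, $L^{-1}$ and $U$ have entries in $R[[z]]$ and are congruent to $1$ modulo $z$.
\end{lemma}

\begin{proof}
On the indices of degree at most $j$ this is Gaussian elimination in blocks, which is possible since all pivot blocks are congruent to $1$ modulo $z$. By uniqueness, the factorizations for different $j$ are compatible.
\end{proof}

The factorization commutes with ring homomorphisms and with conjugation by diagonal matrices. Moreover, $L$ does not change if $W$ is multiplied on the right by a unipotent matrix.

\subsection{Canonical bases}

For a graded ring $H$ we write $\widehat H$ for its completion with respect to the degree. Let $\cL$ be as in \eqref{eq operator} and put $H_\chi=\C[\rho,\eps]/(\chi)$. We let $\theta$ act on $\widehat H_\chi[[z]]$ as $\rho+z\frac{d}{dz}$, which amounts to suppressing a factor $z^\rho$. Since $\chi(\rho+m,\eps)$ is a unit for $m\geq1$, there is a unique series $\varpi\in\widehat H_\chi[[z]]$ with constant term $1$ and $\cL\varpi=0$. We call it the \emph{Frobenius series} of $\cL$.

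\begin{lemma}\label{lemma canonical}
For $0\leq i<r$ there is a unique operator $\cD_i$ of degree at most $i$ such that
\begin{align}\label{eq characterization}
\cD_i\varpi=\rho^i+(\text{terms of degree}>i\text{ in }\rho,\eps).
\end{align}
These operators form a canonical basis for $\cL$, and there is no other.
\end{lemma}

\begin{proof}
The monomials $\eps^j\rho^i$ with $i<r$ form a basis of $H_\chi$. Expanding the series $\eps^j\theta^i\varpi$ in this basis gives a matrix which is $1$ modulo $z$. Its restriction to the monomials of any bounded degree is therefore invertible. This yields the existence and uniqueness of $\cD_i$, and $\cD_i\equiv\theta^i\pmod z$.

Modulo $\cL$, the operator $\theta\cD_i$ is a $\C[[z]]$-linear combination of the $\eps^l\cD_j$ with $l+j\leq i+1$. By \eqref{eq characterization} the series $\theta\cD_i\varpi$ has no terms of degree at most $i$. Hence only $l+j=i+1$ can occur, which is \eqref{eq canonical}.

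Conversely, take any canonical basis and put $f_i=\cD_i\varpi$. Let $\delta$ be the largest integer such that, for every $i$, all terms of $f_i-\rho^i$ have degree at least $i+\delta$. (If there is no largest one, we are done.) The series $f_i-\rho^i$ vanishes at $z=0$, and
\[
z\frac{d}{dz}(f_i-\rho^i)=\sum_{j\leq i+1}\eps^{i+1-j}A_{i,j}f_j-\rho f_i .
\]
This gives $\delta\geq1+\min(\delta,0)$, so $\delta\geq1$ and \eqref{eq characterization} holds.
\end{proof}

The normalization $\cD_i\equiv\theta^i$ is harmless. Suppose that we only require the coefficient of $\theta^i$ in $\cD_i$ to be a unit. Then \eqref{eq canonical} shows inductively that $\cD_i$ is homogeneous at $z=0$, and a constant triangular change of $J$ restores the normalization.

\subsection{Toric $\Gamma$-series}\label{section gamma}

We fix the fan of a smooth projective toric variety, with primitive ray generators $\nu_1,\dots,\nu_\ell\in\Z^d$. A set $S\subseteq\{1,\dots,\ell\}$ is a \emph{face} if the $\nu_j$ with $j\in S$ span a cone of the fan. Let
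\[
\Lambda=\Big\{m\in\Z^\ell:\sum_jm_j\nu_j=0\Big\}.
\]
The $m\in\Lambda$ for which $\{j:m_j<0\}$ is a face span a rational polyhedral cone, the Mori cone, which is strictly convex by projectivity. Let $\Lambda_+$ be the monoid of points of $\Lambda$ in this cone. For a ring $R$ we write $R[[z]]$ for the ring of formal sums $\sum_{m\in\Lambda_+}r_mz^m$.

We also fix $a_1,\dots,a_s\in\Q$ and linear forms $e_1,\dots,e_s\colon\Lambda\to\Z$ which are non-negative on $\Lambda_+$ and satisfy the Calabi--Yau condition
\begin{align}\label{eq CY}
\sum_{i=1}^se_i(m)=\sum_{j=1}^\ell m_j .
\end{align}
Some of the $e_i$ may be zero. With $x_S=\prod_{j\in S}x_j$ we define the graded ring
\[
H=\Z[x_1,\dots,x_\ell,y_1,\dots,y_s]/(x_S:S\text{ is not a face}).
\]
The monomials which are non-zero in $H$ form a basis $\fB$. For $m\in\Lambda_+$ and for $m\in\Z^\ell$, respectively, we put
\[
c_m^+=\prod_{i=1}^s\kappa(a_i)^{e_i(m)}(a_i+y_i)_{e_i(m)},\qquad
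c_m^-=\prod_{j=1}^\ell\frac{1}{(1+x_j)_{m_j}},
\]
where $(x)_n=\Gamma(x+n)/\Gamma(x)$. If $\delta_j$ denotes the $j$-th unit vector, then
\begin{align}\label{eq recursion}
c^-_{m-\delta_j}=(x_j+m_j)\,c_m^- .
\end{align}
In particular $x_j$ divides $c_m^-$ whenever $m_j<0$, so $c_m^-=0$ for $m\in\Lambda\setminus\Lambda_+$. The \emph{$\Gamma$-series} is
\[
I=\sum_{m\in\Lambda_+}c_m^+c_m^-z^m\in\widehat H_\C[[z]].
\]
The variables $x_j$ and $y_i$ play the role of the exponents and of the deformation parameters at the same time.

For a polynomial $P(x,y)$ we let $P(\theta)$ be the operator which multiplies the coefficient of $z^m$ by $P(x+m,y+e(m))$. The \emph{Wronskian} $W$ is defined by
\[
b(\theta)I=\sum_{b'\in\fB}W_{b,b'}\,b'\qquad(b\in\fB).
\]
It is congruent to $1$ modulo $z$, so we can write $W=LU$ as in Lemma~\ref{lemma LU}. We set
\begin{align}\label{eq Jb}
\cD_b=\sum_{|b'|\leq|b|}(L^{-1})_{b,b'}\,b'(\theta),\qquad J_b=\cD_bI=b+\sum_{|b'|>|b|}U_{b,b'}\,b'.
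\end{align}

The smoothness of the fan enters through the following observation.

\begin{lemma}\label{lemma fan}
Let $k\in\N$, and let $u\in\N_0^\ell$ satisfy $\sum u_j\nu_j\in k\Z^d$. Then there is $u'\in\N_0^\ell$, whose support is a face, such that $u-ku'\in\Lambda_+$.
\end{lemma}

\begin{proof}
The lattice point $\frac1k\sum u_j\nu_j$ lies in some cone of the fan. The generators of this cone are part of a basis of $\Z^d$, so the point equals $\sum u_j'\nu_j$ for some $u'\in\N_0^\ell$ supported on a face. Then $u-ku'$ belongs to $\Lambda$, and its negative entries lie in this face.
\end{proof}

If $S$ is not a face, we apply this with $k=1$ to $\delta_S=\sum_{j\in S}\delta_j$. We obtain $u_S\in\N_0^\ell$ with
\[
m_S:=\delta_S-u_S\in\Lambda_+\setminus\{0\}.
\]
These vectors give the differential equations of $I$, which correspond to Batyrev's relations \cite{batyrev}.

\begin{lemma}\label{lemma reduction}
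If $P\in\Zb[x,y]$ has degree at most $j$, then $P(\theta)I$ is a $\Zb[[z]]$-linear combination of the series $b(\theta)I$ with $b\in\fB$ and $|b|\leq j$.
\end{lemma}

\begin{proof}
Let $S$ be a non-face. By \eqref{eq recursion}, the coefficient of $z^{m+m_S}$ in $x_S(\theta)I$ is $c^+_{m+m_S}c^-_{m-u_S}$. It vanishes for $m\notin\Lambda_+$. For $m\in\Lambda_+$ it equals $c_m^+c_m^-$ times a fixed polynomial $G_S$ in $x+m$ and $y+e(m)$. This polynomial has coefficients in $\Zb$, and its degree is $\sum_ie_i(m_S)+\sum_j u_{S,j}=|S|$ by \eqref{eq CY}. Hence
\[
x_S(\theta)I=z^{m_S}G_S(\theta)I .
\]
We use this repeatedly to remove the monomials outside $\fB$. The degree never increases, and the process converges $z$-adically since $m_S\neq0$.
\end{proof}

For a linear form $v$ in the variables $x_j,y_i$ we write $v(m)$ for its value at $(m,e(m))$.

\begin{definition}\label{definition toric}
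A deformed operator $\cL$ with coefficients in $\Qb(z)$ is \emph{toric} if there exist
\begin{itemize}
\item a $\Gamma$-series $I$ as above and a homomorphism $\omega\colon\Lambda\to\Qb^\times$,
\item linear forms $v,w$ over $\Qb$ with $v(m)\in\N$ and $w(m)=0$ for all $m\in\Lambda_+\setminus\{0\}$,
\item a homogeneous ideal $\mathfrak a\subset H_\C$,
\end{itemize}
such that $\rho\mapsto v$, $\eps\mapsto w$ defines an embedding $H_\chi\hookrightarrow H_\C/\mathfrak a$ which takes the Frobenius series of $\cL$ to the image of $I$ under $z^m\mapsto\omega(m)z^{v(m)}$.
\end{definition}

\subsection{The basic analogue at roots of unity}\label{section basic}

Let $t$ be a new variable. We put $X_j=1-x_j$, $Y_i=1-y_i$ and $\zeta_p=e^{2\pi i/p}$, and we let $M_i$ be the denominator of $a_i$. In place of $c_m^\pm$ we consider
\begin{align*}
\gamma_m^+&=\prod_{i=1}^s\prod_{n=0}^{e_i(m)-1}\bigg(\left(1-t^{M_i(a_i+n)}Y_i^{M_i}\right)\prod_{p\mid M_i}\left(1-\zeta_pt^nY_i\right)\bigg),\\
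\gamma_m^-&=\prod_{j=1}^\ell\frac{\prod_{m_j<n\leq0}(1-t^nX_j)}{\prod_{0<n\leq m_j}(1-t^nX_j)} .
\end{align*}
The factors involving $\zeta_p$ will take care of the primes dividing the $M_i$. As before we have
\begin{align}\label{eq t recursion}
\gamma^-_{m-\delta_j}=(1-t^{m_j}X_j)\,\gamma_m^-,
\end{align}
and $\gamma_m^-=0$ for $m\in\Lambda\setminus\Lambda_+$. Let $I_t=\sum_{m\in\Lambda_+}\gamma_m^+\gamma_m^-z^m$. For a polynomial $P(x,y)$ we let $P(\Theta)$ multiply the coefficient of $z^m$ by the result of the substitution
\begin{align}\label{eq substitution}
x_j\mapsto1-t^{m_j}X_j,\qquad y_i\mapsto1-t^{e_i(m)}Y_i
\end{align}
in $P$. We define $W_t$ by $b(\Theta)I_t=\sum_{b'}(W_t)_{b,b'}b'$. Expanding $(1-t^n+t^nx_j)^{-1}$ in powers of $x_j$, we see that $W_t\equiv 1\pmod z$ has entries in $\mathcal R[[z]]$, where
\[
\mathcal R=\Zb\left[t,\,t^{-1},\,(1-t^n)^{-1}:n\in\N\right].
\]

For the rest of this subsection we fix a root of unity $\zeta$ of order $k\geq1$. We put $t=\zeta e^{-h}$, which embeds $\mathcal R$ into $\C((h))$, and we write $\cO=\C[[h]]$. Let
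\[
I_\zeta=\sum_{m\in k\Lambda_+}\gamma_m^+\gamma_m^-z^m,\qquad b(\Theta)I_\zeta=\sum_{b'}(W_\zeta)_{b,b'}\,b'.
\]
Let $\Delta_h$ be the diagonal matrix with entries $(kh)^{|b|}$.

\begin{lemma}\label{lemma order}
The matrix $\Delta_h^{-1}W_\zeta\Delta_h$ has entries in $\cO[[z]]$. In the following two cases its value at $h=0$ is obtained from $W$ by a substitution.
\begin{enumerate}
\item If $k=1$, the substitution is $z^m\mapsto\xi(m)z^m$ for a homomorphism $\xi\colon\Lambda\to\Zb^\times$.
\item If $a_1=\dots=a_s=1$, the substitution is $z^m\mapsto z^{km}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We replace $(x,y)$ by $(khx,khy)$. After this, the rows of $\Delta_h^{-1}W_\zeta\Delta_h$ are the expansions of the series $(kh)^{-|b|}b(\Theta)I_\zeta$. In $\cO[[x,y]]$ we now have
\begin{align}\label{eq factors}
1-t^nX_j=\begin{dcases}kh\left(x_j+\tfrac nk+O(h)\right),&\text{if }k\mid n,\\ 1-\zeta^n+O(h),&\text{if }k\nmid n,\end{dcases}
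\end{align}
and likewise for $Y_i$. Hence $(kh)^{-|b|}b(\Theta)$ multiplies the coefficient of $z^{km}$ by $b(x+m,y+e(m))+O(h)$. Since $\prod_{n=1}^{k-1}(1-\zeta^n)=k$, we also get
\[
\gamma^-_{km}=(k^2h)^{-\sum_jm_j}\left(c_m^-+O(h)\right).
\]

Next we show that, for each $i$, among any $k$ consecutive values of $n$ there is one for which the corresponding factor of $\gamma^+_{km}$ is divisible by $h$. If $\gcd(k,M_i)=1$, we choose $n$ with $k\mid M_i(a_i+n)$. Otherwise we pick a prime $p$ dividing both $k$ and $M_i$, and we choose $n$ with $\zeta^n=\zeta_p^{-1}$. Thus $\gamma_{km}^+$ is divisible by $h^{\sum_ie_i(m)}$, and the first claim follows from \eqref{eq CY}.

For $k=1$ we find more precisely that
\[
\gamma_m^+=h^{\sum_ie_i(m)}\left(\xi(m)c_m^++O(h)\right),\qquad\xi(m)=\prod_{i=1}^s\prod_{p\mid M_i}\left(\frac{1-\zeta_p}{p^{1/(p-1)}}\right)^{e_i(m)}.
\]
Since $(1-\zeta_p)^{p-1}/p$ is a unit in $\Z[\zeta_p]$, the values of $\xi$ are units in $\Zb$. This proves (1). If all $a_i$ equal $1$, then \eqref{eq factors} gives $\gamma^+_{km}=(k^2h)^{\sum_ie_i(m)}(c_m^++O(h))$, which proves (2).
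\end{proof}

The next lemma is the main step. It says that the full series $I_t$ can be recovered from its part $I_\zeta$ without creating new poles at $t=\zeta$.

\begin{lemma}\label{lemma transfer}
We have $W_t=RW_\zeta$ for a matrix $R$ with entries in $\cO[[z]]$.
\end{lemma}

The rows of $R$ may be infinite. The product converges $h$-adically, because Lemma~\ref{lemma order} shows that $(W_\zeta)_{b,b'}\in h^{|b|-|b'|}\cO[[z]]$.

\begin{proof}
For $m\in k\Lambda$ the right-hand sides in \eqref{eq substitution} lie in the maximal ideal of $\cO[[x,y]]$. Hence $G(\Theta)$ is defined on series supported on $k\Lambda$ for every power series $G\in\cO[[x,y]]$. Let $\mathcal M$ be the set of all sums
\begin{align}\label{eq module}
\sum_{m\in\Lambda_+}z^m\,G_m(\Theta)I_\zeta,\qquad G_m\in\cO[[x,y]].
\end{align}
It is stable under the operators $b(\Theta)$.

We first show that $I_t\in\mathcal M$. Fix a coset of $k\Lambda$ in $\Lambda$, and let $u\in\{0,\dots,k-1\}^\ell$ be congruent to its elements modulo $k$. Lemma~\ref{lemma fan} gives $m_0=u-ku'\in\Lambda_+$. Since $\Lambda\cap k\Z^\ell=k\Lambda$, the coset is $m_0+k\Lambda$. For $m\in k\Lambda$ we obtain from \eqref{eq t recursion} that
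\[
\gamma^-_{m+m_0}=\gamma^-_m\prod_{j=1}^\ell\frac{\prod_{n=0}^{ku_j'-1}\left(1-t^{-n}\,t^{m_j}X_j\right)}{\prod_{n=1}^{u_j}\left(1-t^{n-ku_j'}\,t^{m_j}X_j\right)} .
\]
Since $u_j<k$, the elements $1-t^{n-ku'_j}X_j$ with $1\leq n\leq u_j$ are units in $\cO[[x,y]]$. In particular, only $m\in k\Lambda_+$ contribute. For these $m$, the element $\gamma^+_{m+m_0}$ is $\gamma_m^+$ times a fixed polynomial over $\cO$ in the $t^{e_i(m)}Y_i$, because $e_i(m_0)\geq0$. So the part of $I_t$ supported on our coset equals $z^{m_0}G(\Theta)I_\zeta$ for some $G\in\cO[[x,y]]$. Summing over the cosets gives $I_t\in\mathcal M$, and hence $b(\Theta)I_t\in\mathcal M$ for all $b\in\fB$.

It remains to see that in \eqref{eq module} we can choose the $G_m$ such that they involve only monomials from $\fB$. For a non-face $S$ let
\[
P_S=\prod_{j\in S}\prod_{n=0}^{k-1}(1-t^{-n}X_j).
\]
This is $x_S$ times a unit of $\cO[[x,y]]$. By \eqref{eq t recursion}, for $m\in k\Lambda$ the coefficient of $z^{m+km_S}$ in $P_S(\Theta)I_\zeta$ is $\gamma^+_{m+km_S}\gamma^-_{m-ku_S}$. It vanishes for $m\notin\Lambda_+$, and otherwise it is $\gamma_m^+\gamma_m^-$ times a fixed polynomial over $\cO$ in the $t^{m_j}X_j$ and $t^{e_i(m)}Y_i$. It follows that for every $G\in\cO[[x,y]]$ there is $G'\in\cO[[x,y]]$ with
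\[
(x_SG)(\Theta)I_\zeta=z^{km_S}G'(\Theta)I_\zeta .
\]
Every power series is the sum of a series in the monomials from $\fB$ and of finitely many terms $x_SG$. Since $m_S\neq0$, repeating this replacement converges $z$-adically and removes all monomials outside $\fB$. Applied to $b(\Theta)I_t$, it produces the row of $R$ with index $b$.
\end{proof}

\section{The proof of Theorem~\ref{theorem hypergeometric}}\label{section hypergeometric}

All three theorems rest on the following statement about an arbitrary $\Gamma$-series as in Section~\ref{section gamma}.

\begin{theorem}\label{theorem gamma}
The lower factor $L$ of the Wronskian has entries in $\Zb[[z]]$. Consequently, the operators $\cD_b$ in \eqref{eq Jb} have coefficients in $\Zb[[z]]$.
\end{theorem}

\begin{proof}
We factor $W_t=L_tU_t$ over $\mathcal R[[z]]$. Let $\zeta$ be any root of unity, and factor $W_\zeta=L_\zeta U_\zeta$ over $\C((h))[[z]]$. By Lemmas~\ref{lemma LU} and~\ref{lemma order}, the matrix $\Delta_h^{-1}L_\zeta\Delta_h$ has entries in $\cO[[z]]$. This means that
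\begin{align}\label{eq L order}
(L_\zeta)_{b,b'}\in h^{|b|-|b'|}\cO[[z]].
\end{align}
Since $L_\zeta$ is lower, only non-negative powers of $h$ occur here. With $R$ as in Lemma~\ref{lemma transfer}, the product $RL_\zeta$ therefore converges and has entries in $\cO[[z]]$. The columns of $U_\zeta$ are finite, so
\begin{align}\label{eq key}
W_t=(RL_\zeta)\,U_\zeta .
\end{align}
Thus $L_t$ is the lower factor of $RL_\zeta$, and by Lemma~\ref{lemma LU} it has entries in $\cO[[z]]$.

We have shown that the coefficients of $L_t$ are elements of $\mathcal R$ without a pole at any root of unity. Exact division by a monic polynomial preserves integrality, so they lie in $\Zb[t,t^{-1}]$.

Now take $\zeta=1$. Then $I_\zeta=I_t$, so $L_\zeta=L_t$, and $1-t=h+O(h^2)$. By \eqref{eq L order} the series
\[
(1-t)^{|b'|-|b|}(L_t)_{b,b'}
\]
still has coefficients in $\Zb[t,t^{-1}]$. Its value at $t=1$ is the corresponding entry of $\Delta_h^{-1}L_\zeta\Delta_h$ at $h=0$. By Lemma~\ref{lemma order}(1) this is $L_{b,b'}$ with $z^m$ replaced by $\xi(m)z^m$. Since the $\xi(m)$ are units, we get $L_{b,b'}\in\Zb[[z]]$. The same holds for $L^{-1}$, because $L\equiv1\pmod z$.
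\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem hypergeometric}]
We use the fan of $\mathbb P^{r-1}$. Then $\ell=r$, the only non-face is $\{1,\dots,r\}$, and $\Lambda$ consists of the vectors $(m,\dots,m)$ with $m\in\Z$. We take the given $a_1,\dots,a_r$ with $e_i(m)=m$, and we add $a_{r+1}=1$ with $e_{r+1}=0$. Consider the graded homomorphism $\varphi\colon H\to H_\chi$ given by
\[
x_i\mapsto\rho+\beta_i\eps,\qquad y_i\mapsto\rho+\alpha_i\eps\qquad(1\leq i\leq r),\qquad y_{r+1}\mapsto\eps .
\]
It sends $I$ to
\[
\sum_{m\geq0}\prod_{i=1}^r\frac{(a_i+\rho+\alpha_i\eps)_m}{(1+\rho+\beta_i\eps)_m}\,(Cz)^m,
\]
which is the Frobenius series $\varpi$ of $\cL$. It turns $x_i(\theta)$, $y_i(\theta)$ and $y_{r+1}(\theta)$ into $\theta+\beta_i\eps$, $\theta+\alpha_i\eps$ and $\eps$.

For $i<r$ we write $(x_1-\beta_1y_{r+1})^i=\sum_{|b|=i}\lambda_bb$ with $\lambda_b\in\Z$. The image of this element under $\varphi$ is $\rho^i$. Hence $\varphi$ turns $\sum\lambda_b\cD_b$ into an operator of degree at most $i$ which satisfies \eqref{eq characterization}. By Lemma~\ref{lemma canonical} this operator is $\cD_i$, and by Theorem~\ref{theorem gamma} it has coefficients in $\Zb[[z]]$.

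The coefficient of $\theta^j$ in $\cD_j$ and the coefficient $1-Cz$ of $\theta^r$ in $\cL$ are units in $\Zb[[z]]$. So we can solve \eqref{eq canonical} for the $A_{i,j}$ within $\Zb[[z]]$. Finally, if $C\in\Z$, then $\varpi$ and all canonical data have rational coefficients, and the last claim follows.
\end{proof}

\section{The proof of Theorem~\ref{theorem banana}}\label{section banana}

So far we have only used that $L_t$ has no poles. The product expansions in \eqref{eq dlog} come from the residues of $U_t$. The last step of the following proof is the usual passage from $q$-Gauss congruences to Gauss congruences, compare \cite{gorodetsky}.

\begin{proposition}\label{proposition products}
If $a_1=\dots=a_s=1$, then there are matrices $E_m$ over $\Z$ such that
\[
U^{(1)}=\sum_{m\in\Lambda_+\setminus\{0\}}E_m\log(1-z^m).
\]
\end{proposition}

\begin{proof}
We fix an entry $\sum u_mz^m$ of $U^{(1)}$, and we let $\sum u_m(t)z^m$ be the same entry of $U_t^{(1)}$. Since all $M_i$ equal $1$, we may replace $\Zb$ by $\Z$ in the definition of $\mathcal R$.

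Let $\zeta$ have order $k$. By \eqref{eq key} we have $U_t=U'U_\zeta$, where $U'$ is the unipotent factor of $RL_\zeta$ and has entries in $\cO[[z]]$. Together with Lemma~\ref{lemma order}(2) this gives
\[
U_t^{(1)}=U_\zeta^{(1)}+O(1)=\frac{1}{kh}\,U^{(1)}(z^k)+O(1)\qquad(h\to0).
\]
Let $m\neq0$, and let $g$ be the largest integer with $m\in g\Lambda$. We see that $u_m(t)$ is regular at $\zeta$ unless $k\mid g$, in which case its polar part is $u_{m/k}/(kh)$. Therefore $P(t)=(1-t^g)u_m(t)$ lies in $\Z[t,t^{-1}]$, and $P(\zeta)=\frac gku_{m/k}$ for every $\zeta$ of order $k\mid g$. The sum of the primitive $k$-th roots of unity is the M\"obius function $\mu(k)$, so
\[
\sum_{k\mid g}\frac{\mu(k)}{k}u_{m/k}=\frac1g\sum_{\zeta^g=1}\zeta P(\zeta).
\]
The right-hand side is a sum of coefficients of $P$, hence an integer. We take its negative as the entry of $E_m$, and the claim follows by M\"obius inversion.
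\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem banana}]
We use the fan of $(\mathbb P^1)^n$. It has two variables $x_i,x_i'$ with $x_ix_i'=0$ for each factor, and $\Lambda_+=\N_0^n$. We take $s=2$, $a_1=a_2=1$ and $e_1(m)=e_2(m)=|m|:=m_1+\dots+m_n$. Let
\[
H'=\Z[\rho_1,\dots,\rho_n,\eps]/\left(\rho_i(\rho_i+\eps):1\leq i\leq n\right).
\]
This ring has the basis $\eps^j\rho_S$, where $\rho_S=\prod_{i\in S}\rho_i$. With $\sigma=\rho_1+\dots+\rho_n$ we define $\varphi\colon H\to H'$ by
\[
x_i\mapsto\rho_i,\qquad x_i'\mapsto\rho_i+\eps,\qquad y_1\mapsto\sigma+(n-1)\eps,\qquad y_2\mapsto\sigma+n\eps .
\]
It sends $I$ to
\[
F=\sum_{m\in\N_0^n}c_mz^m,\qquad c_m=\frac{(1+\sigma+(n-1)\eps)_{|m|}\,(1+\sigma+n\eps)_{|m|}}{\prod_{i=1}^n(1+\rho_i)_{m_i}(1+\rho_i+\eps)_{m_i}} .
\]
On such series we let $\theta_i$ act as $\rho_i+z_i\frac{\partial}{\partial z_i}$, and we put $\theta=\theta_1+\dots+\theta_n$.

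For $T\subseteq\{1,\dots,n\}$ let $F_T$ be the value of $z^\rho F$ at $\rho_i=-\eps$ for $i\in T$ and $\rho_i=0$ for $i\notin T$. These are Lauricella series of type $C$, multiplied by powers of the $z_i$. The only fact we need about $B$ is its expansion at large momentum, due to Berends, B\"ohm, Buza and Scharf \cite{bbbs}, see also \cite[Theorem~5.2]{bfgmt}. It states that $B$ is a linear combination of the $F_T$ with $T\neq\{1,\dots,n\}$, with coefficients depending only on $\eps$.

For $S\subseteq\{1,\dots,n\}$ let $\cD_S$ be the image of $\cD_{x_S}$ under $\varphi$, and put $f_S=\cD_SF=\varphi(J_{x_S})$. By Theorem~\ref{theorem gamma} the operator $\cD_S$ has coefficients in $\Z[[z]]$, and $f_S$ equals $\rho_S$ plus terms of higher degree. The coefficients of $F$ satisfy
\begin{align}\label{eq banana recursion}
(\rho_i+m_i)(\rho_i+m_i+\eps)\,c_m=(\sigma+|m|+(n-1)\eps)(\sigma+|m|+n\eps)\,c_{m-\delta_i},
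\end{align}
where $c_{m-\delta_i}=0$ if $m_i=0$. In other words,
\[
\theta_i(\theta_i+\eps)F=z_i(\theta+1+(n-1)\eps)(\theta+1+n\eps)F.
\]
As in Lemma~\ref{lemma reduction}, these equations let us remove all squares $\theta_i^2$. Hence any operator of degree at most $j$ sends $F$ to a $\Q[[z]]$-linear combination of the $\eps^lf_{S}$ with $l+|S|\leq j$. Such a combination is determined by its terms of degree at most $j$. Since $\theta_if_S$ has no terms of degree at most $|S|$, we obtain
\begin{align}\label{eq banana system}
\theta_if_S=\sum_{|S'|\leq|S|+1}\eps^{|S|+1-|S'|}A^{(i)}_{S,S'}(z)\,f_{S'} .
\end{align}

The $A^{(i)}_{S,S'}$ can be read off from the terms of degree $|S|+1$ on the left. These are
\[
\rho_i\rho_S+z_i\frac{\partial}{\partial z_i}\sum_{b}U^{(1)}_{x_S,b}\,\varphi(b).
\]
The product $\rho_i\rho_S$ equals $\rho_{S\cup\{i\}}$ or $-\eps\rho_S$, and each $\varphi(b)$ is an integral combination of the $\eps^l\rho_{S'}$. By Proposition~\ref{proposition products}, the form $\sum_iA^{(i)}d\log z_i$ thus has the shape required in \eqref{eq dlog}.

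We still have to remove the index $S=\{1,\dots,n\}$. We claim that
\[
\bigg(\theta_1\cdots\theta_n-\sum_{i=1}^nz_i\,(\theta+1+(n-1)\eps)\prod_{j\neq i}\theta_j\bigg)F=\rho_1\cdots\rho_n .
\]
Indeed, by \eqref{eq banana recursion} the coefficient of $z^m$ on the left, for $m\neq0$, is
\[
c_m\prod_{j=1}^n(\rho_j+m_j)\cdot\bigg(1-\sum_{i=1}^n\frac{\rho_i+m_i+\eps}{\sigma+|m|+n\eps}\bigg)=0 .
\]
The operator has degree $n$, so $f_{\{1,\dots,n\}}=\rho_1\cdots\rho_n$. Hence $\cD_{\{1,\dots,n\}}$ annihilates every $F_T$ with $T\neq\{1,\dots,n\}$, and therefore it annihilates $B$. Specializing \eqref{eq banana system} to the $F_T$ and passing to their linear combination $B$ proves (1).

For (2) we set $z_1=\dots=z_n=z$ and $f^{(i)}=\sum_{|S|=i}f_S$. By their uniqueness the $f_S$ are permuted by the symmetric group. So \eqref{eq banana system} yields
\[
\theta f^{(i)}=\sum_{j\leq i+1}\eps^{i+1-j}A'_{i,j}\,f^{(j)}\qquad(0\leq i<n)
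\]
with $A'_{i,j}\in\Z[[z]]$. At $z=0$ we have $A'_{i,i+1}=i+1$ and $A'_{i,i}=-i$, and all other entries vanish. We can therefore define operators $\cE_0,\dots,\cE_n$ in $\theta$ and $\eps$ over $\Q[[z]]$ by
\[
\cE_0=\cD_\emptyset,\qquad\theta\,\cE_i=\sum_{j\leq i+1}\eps^{i+1-j}A'_{i,j}\,\cE_j .
\]
Then $\cE_i$ has degree $i$, it satisfies $\cE_iF=f^{(i)}$, and at $z=0$ it equals $\frac{1}{i!}\prod_{j=0}^{i-1}(\theta+j\eps)$. In particular, $\cL=n!\,\cE_n$ is a deformed operator of order $n$ which annihilates $B$.

Choose the lower triangular matrix $\lambda$ over $\Q$ for which $\cD_i=\sum_{j\leq i}\lambda_{i,j}\eps^{i-j}\cE_j$ equals $\theta^i$ at $z=0$. Then $\cD_0,\dots,\cD_{n-1}$ is the canonical basis for $\cL$, and $A=\lambda\,(A'_{i,j})_{i,j<n}\,\lambda^{-1}$ has bounded denominators. Moreover, $\cD_0=\cE_0$ and $\cD_1=\cE_1$, so $\theta\log q=A'_{0,1}=\sum_iA^{(i)}_{\emptyset,\{1\}}$. By (1) this shows that $q/z$ is a product of integral powers of the $1-z^j$. Hence $\Z[[z]]=\Z[[q]]$, and $A_{0,1}$ is a unit in this ring. This proves (2).
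\end{proof}

\section{The proof of Theorem~\ref{theorem toric}}\label{section toric}

The operators $\cD_b$ involve derivatives in directions transversal to the monomial curve, so we cannot simply restrict them. Instead we show that the canonical basis is the solution of a linear system with $N$-integral coefficients.

The $N$-integral series form a ring, and those with non-zero constant term are units in it. Adjoining $z^{-1}$ therefore gives a field $K\subset\C((z))$. It contains $\Qb(z)$ and is stable under $z\frac{d}{dz}$.

We use the notation of Definition~\ref{definition toric} and fix $i<r$. Let $G$ be the quotient of $H_\C$ by its elements of degree greater than $i$. After substituting $z^m\mapsto\omega(m)z^{v(m)}$, we regard $I$ and the $J_b$ as elements of $G((z))$. Here $v(\theta)$ becomes $\theta=v+z\frac{d}{dz}$, and $w(\theta)$ becomes multiplication by $\eps=w$. The $J_b$ with $|b|\leq i$ form a basis of $G((z))$ over $\C((z))$. Let $V$ be their span over $K$.

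Since $\Lambda_+$ is finitely generated, the substitution maps $\Zb[[z]]$ into $K$. By Lemma~\ref{lemma reduction} and Theorem~\ref{theorem gamma}, all series $\eps^l\theta^jI$ thus lie in $V$. We also have $v^i\in V$, because $J_b=b$ in $G((z))$ for $|b|=i$.

Let $E$ be the span over $\C((z))$ of the elements $\eps^l\theta^j\cL I$, all of which belong to $V$. We claim that $E=\mathfrak k((z))$ with $\mathfrak k=E\cap G$. Indeed, $\theta-m$ is nilpotent on $Gz^m$. So for $f\in E$, suitable polynomials in $\theta$ isolate any given term of $f$ modulo arbitrarily high powers of $z$. Since $E$ is stable under $\theta$ and $z$-adically closed, it contains each term of $f$. This proves the claim.

The space $\mathfrak k$ is stable under $v$ and $w$. It lies in the image of $\mathfrak a$, since $\cL I\equiv0\pmod{\mathfrak a}$, and it contains the constant term $\chi(v,w)$ of $\cL I$. Hence $\eps^l\rho^j\mapsto w^lv^j$ induces a map $\widehat H_\chi\to G/\mathfrak k$. The images of $\varpi$ and of $I$ in $(G/\mathfrak k)[[z]]$ are solutions of $\cL$ with constant term $1$. They agree, because $\chi(v+m,w)$ is invertible on $G/\mathfrak k$ for $m\geq1$.

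Now let $\cD$ be an operator of degree at most $i$ over $\C((z))$. If $\cD$ satisfies \eqref{eq characterization}, then by what we have just shown
\begin{align}\label{eq linear system}
\cD I-v^i\in E .
\end{align}
Conversely, \eqref{eq linear system} implies that $\cD I\equiv v^i$ modulo $\mathfrak a$ and modulo terms of degree greater than $i$. This gives back \eqref{eq characterization}, since the embedding $H_\chi\hookrightarrow H_\C/\mathfrak a$ is graded.

The uniqueness argument in Lemma~\ref{lemma canonical} applies equally over $\C((z))$, so $\cD_i$ is the only solution of \eqref{eq linear system}. Written in the basis $J_b$, this condition is a system of linear equations over $K$ for the coefficients of $\cD$. Therefore $\cD_i$ has coefficients in $K$, and by \eqref{eq canonical} the same holds for the entries of $A$. All of these series lie in $\C[[z]]$, so they are $N$-integral. \qed

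\end{document}
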